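\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tp}{\mathrm{tp}}

\title{A short proof that the Ellis group of an NIP group is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract:} Let $G$ be a group definable in an NIP theory $T$, and let $M_0\preccurlyeq M$ be models. Stonestrom proved that restriction to $M_0$ is injective on the Ellis group of $G(M)$, which therefore has size at most $2^{|T|}$. We give a short proof, based on two counting arguments with finite colorings. It needs no notion of genericity, no honest definitions, and no definable $(p,q)$-theorem. It also does not use the theorem of Chernikov--Gannon--Krupi\'nski and Basso--Zucker that the Ellis group is Hausdorff, which we instead recover as a corollary.

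\medskip
\noindent\textbf{AI Declaration:} This paper was written by an AI system. The author of \cite{S} asks that the notion of piecewise strong f-genericity introduced there be neither investigated with AI nor used in papers containing AI-produced proofs. That notion is not used or studied here, and we do not reprove the results of \cite{S} about it.

\medskip
\noindent\textbf{Notation:} $T$ is a complete NIP theory in a language $L$, with monster model $\C$, and $G=G(\C)$ is a $\varnothing$-definable group. We fix arbitrary small models $M_0\preccurlyeq M$. The space of complete types over $M_0$ concentrated on $G$ is $S_G(M_0)$, and $E=S^{\mathrm{fs}}_G(\C,M)$ is the space of global types concentrated on $G$ and finitely satisfiable in $M$. We write $[n]$ for $\{1,\dots,n\}$.
\par}

\section{Introduction}

Newelski \cite{newelski} proposed studying a definable group through the dynamics of its action on spaces of types. The $G(M)$-flow $E$ is a semigroup, and if $\I$ is a minimal left ideal of $E$ and $u\in\I$ is an idempotent, then $u\I$ is a group, called the `Ellis group of $G(M)$'. For definably amenable NIP groups, Chernikov and Simon \cite{CS} identified it with $G/G^{00}$, so in that case it does not depend on $M$. For general NIP groups this identification fails, already for $\mathrm{SL}_2(\mathbb{R})$ \cite{GPP}, and it was not even known whether the size of $u\I$ stays bounded as $M$ grows. Stonestrom settled this with the following result, which is Theorem 2 of \cite{S} and the main theorem there on the size of the Ellis group.

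\begin{theorem1}
For any minimal left ideal $\I$ of $E$ and any idempotent $u\in\I$, the map $u\I\to S_G(M_0)$ given by $q\mapsto q|_{M_0}$ is injective. In particular $|u\I|\leqslant 2^{|T|}$, whatever the model $M$.
\end{theorem1}

This is Theorem \ref{main} below. To describe our proof, call a continuous map from $E$ to a finite set a \emph{coloring}. Say that a coloring $\chi$ \emph{separates} $q_1,q_2\in E$ if
\[
\chi(gq_1t)\neq\chi(gq_2t)\qquad\text{for all }g\in G(M)\text{ and }t\in E.
\]
Theorem 1 is the combination of two statements, proved independently of each other.
\begin{enumerate}
\item If $q_1|_{M_0}=q_2|_{M_0}$, then no coloring separates $q_1$ and $q_2$ (Proposition \ref{merge}).
\item Any two distinct elements of $u\I$ are separated by some coloring (Proposition \ref{separate}).
\end{enumerate}
Each rests on a lemma whose failure would let us double a number of color patterns by adding a single parameter, contrary to the Sauer--Shelah lemma. Besides standard facts about NIP and Ellis semigroups, we quote only the existence of non-forking heirs \cite{CK} and Matou\v{s}ek's combinatorial $(p,q)$-theorem \cite{matousek}.

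\subsection{Relation to earlier work}

The only earlier proof of Theorem 1 that we know of is the one in \cite{S}. It first constructs a new ideal of definable sets, using strict Morley sequences, bounded weight and lowness of forking. It then carries a type avoiding that ideal into $E$, using Kaplan's definable $(p,q)$-theorem \cite{kaplan} and Simon's retraction onto the finitely satisfiable types. It concludes with nets in the $\tau$-topology, using the theorem that this topology is Hausdorff. That theorem was deduced for countable $M$ in \cite{CGK} from Glasner's structure theorem for tame flows \cite{glasner}, and extended to all $M$ in \cite{BZ} by set-theoretic methods; see \cite{HK} for a recent account.

Here Section \ref{types} replaces the first two stages, and Section \ref{dynamics} replaces the third, including the results it quotes. The two quoted results that we keep are also behind the proof in \cite{S}, through its use of \cite{CK} and \cite{kaplan}.

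Several of our ideas are borrowed. The plan of moving two types with the same restriction into one open set, by some $g\in G(M_0)$ on the left and some $t\in E$ on the right, is Stonestrom's, and Proposition \ref{merge} is a variant of the result of Section 4.3 of \cite{S}. Multiplying independent copies of a configuration to contradict NIP goes back to Baldwin--Saxl and to the proofs by Shelah \cite{shelah} and Gismatullin \cite{gismatullin} that $G^{00}$ and $G^\infty$ exist. Products along strictly independent sequences appear in Section 3.3 of \cite{S}. The $(p,q)$-theorem was applied to translates of definable sets in \cite{CS}. Lemma \ref{product} is a joint continuity statement in the spirit of Namioka \cite{namioka}, and its proof adapts the familiar construction of an independent sequence by repeatedly splitting open sets (see \cite{rosenthal,GM}).

\section{Preliminaries}

\subsection{Forking in NIP theories}

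A global type $s(y)$ is an `heir' over $M_0$ if, whenever $\phi(y,b)\in s$ with $\phi(y,z)\in L(M_0)$, there is $b_0$ in $M_0$ with $\phi(y,b_0)\in s$.

\begin{fact}\label{heir}
Every complete type over $M_0$ has a global extension that is both $M_0$-invariant and an heir over $M_0$.
\end{fact}

This is Proposition 3.7(2) of \cite{CK} applied to coheir independence. Its hypothesis holds over models by Theorem 1.1 there, and under NIP a global type that does not fork over a model is invariant over it.

We also use that Morley sequences of invariant types are indiscernible, and that in an NIP theory a formula changes truth value only finitely often along an indiscernible sequence. See Chapter 2 of \cite{simon}.

\subsection{VC-theory}

The following is the Sauer--Shelah lemma; see Chapter 6 of \cite{simon}.

\begin{fact}\label{sauer}
For each finite set $\Delta$ of formulas $\phi(x,z)$ there is $d$ such that the number of $\Delta$-types over any $k$ values of $z$ is $O(k^d)$.
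\end{fact}

The next fact is the case $p=q=m$ of the $(p,q)$-theorem of \cite{matousek}.

\begin{fact}\label{pq}
Let $m\geqslant2$, and let $\mathcal{S}$ be a family of subsets of a set $\Omega$ such that any $k$ members of $\mathcal{S}$ cut $\Omega$ into $o(k^m)$ nonempty atoms. Suppose that any $m$ members of $\mathcal{S}$, not necessarily distinct, have a common point. Then there is $\ell\in\omega$ such that, for every finite $\mathcal{S}_0\subseteq\mathcal{S}$, some set of at most $\ell$ points meets every member of $\mathcal{S}_0$.
\end{fact}

If $\Omega$ is compact and the members of $\mathcal{S}$ are closed, then by compactness of $\Omega^\ell$ a single set of at most $\ell$ points meets every member of $\mathcal{S}$.

\subsection{Topological dynamics}

The product in $E$ is given by $(pq)|_N=\tp(ab/N)$, where $N\succcurlyeq M$, $b\models q|_N$ and $a\models p|_{(N,b)}$. We identify $G(M)$ with the dense set of realized types in $E$. The map $x\mapsto xq$ is continuous for every $q\in E$, and the map $x\mapsto gx$ is a homeomorphism for every $g\in G(M)$. A `translate' of a subset of $E$ always means a left translate by an element of $G(M)$.

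Fix a minimal left ideal $\I$ of $E$ and an idempotent $u\in\I$. Open subsets of $\I$ are taken in the topology inherited from $E$. The following is classical; see \cite{auslander} or Appendix A of \cite{rzepecki}.

\begin{fact}\label{ellis}
$\I$ is a minimal subflow of $E$, so it is covered by finitely many translates of any nonempty open subset. The set $u\I$ is a group with identity $u$, and $xu=x$ for all $x\in\I$.
\end{fact}

It follows that $x\mapsto xu$ is a continuous retraction of $E$ onto $\I$. Also, for $\alpha\in u\I$, the map $x\mapsto x\alpha$ is a homeomorphism of $\I$, with inverse $x\mapsto x\alpha^{-1}$.

\subsection{Colorings}

Given $L$-formulas $\phi_1(x,z),\dots,\phi_r(x,z)$ and a parameter $c$ from $\C$, let $\chi_c(a)\in\{0,1\}^r$ list the truth values of the $\phi_i(a,c)$ for $a\in G$. We call $(\chi_z)$ a \emph{definable family of colorings}. Each $\chi_c$ can equally be evaluated on types, which gives a coloring of $E$. Clopen subsets of $E$ are given by formulas, so every coloring of $E$ is refined by one of the form $\chi_c$. For $\bar c=(c_1,\dots,c_k)$ we put $\chi_{\bar c}=(\chi_{c_1},\dots,\chi_{c_k})$.

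\begin{remark}\label{cover}
For any nonempty open $U\subseteq\I$ there is a coloring such that, for each color class $C$, the set $Cu$ lies in a translate of $U$. Indeed, shrink $U$ to be clopen in $\I$, write $\I=f_1U\cup\dots\cup f_nU$, and color $x\in E$ by the least $i$ with $xu\in f_iU$.
\end{remark}

\section{Types with the same restriction}\label{types}

\subsection{A counting lemma}

\begin{lemma}\label{count}
Let $(\chi_z)$ be a definable family of colorings, and let $X\subseteq G$ be a finite nonempty set whose elements all have the same type over $M_0$. Then there are finite sets $F\subseteq G(M_0)$ and $B\subseteq G$ such that every $\chi_c$ is constant on $gXt$ for some $g\in F$ and $t\in B$.
\end{lemma}

\begin{proof}
Suppose not. Then by saturation:
\begin{itemize}
\item[($\ast$)] for every small $B\subseteq G$ there is $c$ such that $\chi_c$ is non-constant on $gXt$ for all $g\in G(M_0)$ and $t\in B$.
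\end{itemize}
We show by induction on $k$ that there are $\bar c=(c_1,\dots,c_k)$ and a finite set $Y\subseteq G$ such that
\begin{itemize}
\item[(a)] all elements of $Y$ have the same type over $M_0$, and
\item[(b)] $\chi_{\bar c}$ takes at least $2^k$ values on $gY$, for every $g\in G(M_0)$.
\end{itemize}
For large $k$ this contradicts Fact \ref{sauer}. For $k=0$ take $Y=\{1\}$.

Suppose $(Y,\bar c)$ is given for $k$, and regard $Y$ as a tuple. By Fact \ref{heir}, let $s$ be a global $M_0$-invariant heir of $\tp(Y,\bar c/M_0)$. The restrictions of $s$ to the individual coordinates of $Y$ all equal one global $M_0$-invariant type $r$. Indeed, a formula distinguishing two of them could be taken over $M_0$, since $s$ is an heir, and this would contradict (a).

Let $\kappa=(|M_0|+\aleph_0)^+$, and let $(Y_j,\bar c_j:j<\kappa)$ be a Morley sequence of $s$ over $(M_0,X)$. Each $(Y_j,\bar c_j)$ satisfies (a) and (b). Take $c$ from ($\ast$) for $B=\bigcup_jY_j$.

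For fixed $g\in G(M_0)$ and $x\in X$, the coloring $\chi_c$ is constant on $gxY_j$ for all but finitely many $j$. Otherwise we could choose $j_0<j_1<\cdots$ and $y_i\in Y_{j_i}$ so that $\chi_c(gxy_i)$ changes at every step. This contradicts NIP, because $(y_i:i\in\omega)$ is a Morley sequence of $r$. There are fewer than $\kappa$ pairs $(g,x)$, so we may fix $j$ such that $\chi_c$ is constant on $gxY_j$ for all $g\in G(M_0)$ and $x\in X$.

We claim that the set $XY_j$ and the tuple $(\bar c_j,c)$ work for $k+1$. Every $y\in Y_j$ realizes $r|_{(M_0,X)}$, and $r$ is $M_0$-invariant. So all pairs $(x,y)\in X\times Y_j$ have the same type over $M_0$, which gives (a).

For (b), fix $g\in G(M_0)$. Given $x\in X$, since $s$ is an heir and $Y_j$ is finite, there is $x_0\in G(M_0)$ with $\chi_{\bar c_j}(gxy)=\chi_{\bar c_j}(gx_0y)$ for all $y\in Y_j$. So, by (b) applied to $gx_0$, the map $\chi_{\bar c_j}$ takes at least $2^k$ values on $gxY_j$. By the choice of $c$, there are $x,x'\in X$ for which the constant values of $\chi_c$ on $gxY_j$ and on $gx'Y_j$ differ. Hence $\chi_{(\bar c_j,c)}$ takes at least $2^{k+1}$ values on $gxY_j\cup gx'Y_j$.
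\end{proof}

\subsection{Consequence for the Ellis semigroup}

Lemma \ref{count} handles boundedly many elements at a time. The $(p,q)$-theorem lets us pass from elements to types.

\begin{proposition}\label{merge}
Let $q_1,q_2\in E$ with $q_1|_{M_0}=q_2|_{M_0}$, and let $\chi$ be a coloring. Then $\chi(gq_1t)=\chi(gq_2t)$ for some $g\in G(M_0)$ and $t\in E$.
\end{proposition}

\begin{proof}
After refining $\chi$, we may assume that $\chi=\chi_c$ belongs to a definable family $(\chi_z)$. Consider the formula $\chi_z(gxt)=\chi_z(gyt)$, with object variables $(g,t,z)$ and parameter variables $(x,y)$. By Fact \ref{sauer}, fix $m\geqslant 2$ such that this formula has $o(k^m)$ types over any $k$ parameters.

Let $p=q_1|_{M_0}$. For $F\subseteq G(M_0)$ finite and $n\in\omega$, let $\psi_{F,n}(x_1,\dots,x_{2m})$ be the $L(M_0)$-formula
\[
\exists t_1,\dots,t_n\in G\ \ \forall z\ \bigvee_{g\in F,\ i\in[n]}\ \chi_z(gx_1t_i)=\dots=\chi_z(gx_{2m}t_i).
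\]
These formulas become weaker as $F$ and $n$ grow. By Lemma \ref{count}, every $2m$-tuple of realizations of $p$ satisfies one of them. So by compactness there are $F$, $n$ and a formula $\theta(x)\in p$ implying $x\in G$, such that every $2m$-tuple of realizations of $\theta$ satisfies $\psi_{F,n}$.

For $x,y\in\theta(M)$, define a clopen subset of the compact space $\Omega=F\times E$ by
\[
S_{x,y}=\{(g,t)\in\Omega:\chi(gxt)=\chi(gyt)\}.
\]
Any $m$ of these sets have a common point. Indeed, their $2m$ indices lie in $M$ and satisfy $\psi_{F,n}$, so the witnesses $t_i$ can be found in $G(M)$, and we then put $z=c$. Moreover, any $k$ of these sets cut $\Omega$ into $o(k^m)$ nonempty atoms. This follows from the choice of $m$, because each nonempty atom is open and so meets $F\times G(M)$. By Fact \ref{pq} and the sentence following it, there are $(g_1,t_1),\dots,(g_\ell,t_\ell)\in\Omega$ such that every $S_{x,y}$ contains one of them.

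The map $q\mapsto(\chi(g_iqt_i):i\in[\ell])$ is locally constant on $E$. Since $G(M)$ is dense and $\theta$ lies in both $q_1$ and $q_2$, there are $x,y\in\theta(M)$ at which this map takes the same values as at $q_1$ and $q_2$, respectively. Choose $i$ with $(g_i,t_i)\in S_{x,y}$. Then
\[
\chi(g_iq_1t_i)=\chi(g_ixt_i)=\chi(g_iyt_i)=\chi(g_iq_2t_i).\qedhere
\]
\end{proof}

\section{Separating points of the Ellis group}\label{dynamics}

This section does not depend on Section \ref{types}, except in Theorem \ref{main}, and otherwise uses NIP only through Fact \ref{sauer}.

\subsection{Products of open sets}

Multiplication in $\I$ need not be continuous, but the following weak form of joint continuity is enough for us.

\begin{lemma}\label{product}
For every nonempty open $D\subseteq\I$ there are nonempty open $V,W\subseteq\I$ with $VW\subseteq D$.
\end{lemma}

\begin{proof}
Let $\chi$ be the coloring given by Remark \ref{cover} for $D$. It suffices to find $V,W$ with $\chi$ constant on $VW$. For then $VW=VWu\subseteq fD$ for some $f\in G(M)$, and we replace $V$ by $f^{-1}V$.

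Say that $p\in E$ \emph{splits} a set $W\subseteq\I$ if $\chi$ is non-constant on $pW$. The set of $p$ splitting a given $W$ is open in $E$, since each map $p\mapsto px$ is continuous.

Suppose that, for every nonempty open $W\subseteq\I$, the elements of $\I$ that split $W$ are dense in $\I$. A finite intersection of dense open subsets of $\I$ is nonempty. So, given finitely many nonempty open sets, some element of $\I$ splits them all, and hence so does some element of the dense set $G(M)\subseteq E$. We can therefore choose $g_1,g_2,\ldots\in G(M)$ so that $g_{k+1}$ splits every nonempty fiber of the continuous map
\[
x\mapsto(\chi(g_1x),\dots,\chi(g_kx))\qquad(x\in\I).
\]
This map then takes at least $2^k$ values for every $k$. Since $\chi$ is refined by some $\chi_c$, this contradicts Fact \ref{sauer} for the formulas $\phi_i(yx,z)$ with parameters $(g_j,c)$.

So there are nonempty open $V,W\subseteq\I$ such that no $p\in V$ splits $W$. Fix $x_0\in W$, and shrink $V$ so that $\chi(px_0)$ is constant for $p\in V$. Then $\chi$ is constant on $VW$.
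\end{proof}

\begin{lemma}\label{uniform}
For every nonempty open $D\subseteq\I$ there is a nonempty open $U\subseteq\I$ such that, for each $\alpha\in u\I$, some translate of $U\alpha$ is contained in $D$.
\end{lemma}

\begin{proof}
Take $V,W$ from Lemma \ref{product}, and choose $a_1,\dots,a_n\in G(M)$ with $\I=\bigcup_ia_i^{-1}W$. Each $\beta_i=ua_iu$ lies in $u\I$, so $V\beta_i$ is a nonempty open subset of $\I$. Choose $b_i\in G(M)$ with $u\in b_iV\beta_i$, and let $U=\bigcap_ib_iV\beta_i$.

Given $\alpha\in u\I$, pick $i$ with $a_i\alpha\in W$. Since $Vu=V$ and $u\alpha=\alpha$, we get
\[
b_i^{-1}U\alpha\subseteq Vua_iu\alpha=Va_i\alpha\subseteq VW\subseteq D.\qedhere
\]
\end{proof}

\subsection{Boundedness of the Ellis group}

\begin{proposition}\label{separate}
Any two distinct elements $q_1,q_2\in u\I$ are separated by some coloring.
\end{proposition}

\begin{proof}
Let $h=q_1^{-1}q_2\neq u$. The continuous map $x\mapsto xh$ moves $u$, so $u$ has an open neighborhood $D\subseteq\I$ with $D\cap Dh=\varnothing$. Take $U$ from Lemma \ref{uniform} for $D$, and take $\chi$ from Remark \ref{cover} for $U$.

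Suppose that $\chi(gq_1t)=\chi(gq_2t)$, where $g\in G(M)$ and $t\in E$. Put $\alpha=utu\in u\I$. The points $gq_itu=gq_i\alpha$, for $i=1,2$, lie in a common translate of $U$. So $gq_1$ and $gq_2$ lie in a common translate of $U\alpha^{-1}$, and hence in a common translate of $D$. Thus $fq_1,fq_2\in D$ for some $f\in G(M)$. But $fq_2=(fq_1)h$, contradicting $D\cap Dh=\varnothing$.
\end{proof}

\begin{theorem}\label{main}
The restriction map $u\I\to S_G(M_0)$ is injective, and $|u\I|\leqslant2^{|T|}$.
\end{theorem}

\begin{proof}
Distinct elements of $u\I$ are separated by a coloring, by Proposition \ref{separate}. So they have distinct restrictions to $M_0$, by Proposition \ref{merge}. The model $M_0\preccurlyeq M$ was arbitrary, and by L\"owenheim--Skolem we may take it of size at most $|T|$. Then $|S_G(M_0)|\leqslant2^{|T|}$.
\end{proof}

\subsection{Hausdorffness of the $\tau$-topology}

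The proof of Theorem 1 is now complete. We add that Lemmas \ref{product} and \ref{uniform} also yield the result of \cite{CGK,BZ} on which the proof in \cite{S} relies.

Recall that the $\tau$-closure of $A\subseteq u\I$ consists of the elements of $u\I$ that are limits of nets $(g_i\alpha_i)$, where $\alpha_i\in A$, $g_i\in G(M)$ and $g_i\to u$. Multiplication in $u\I$ is separately continuous for this topology; see Appendix A of \cite{rzepecki}.

\begin{corollary}[\cite{CGK,BZ}]
The $\tau$-topology on $u\I$ is Hausdorff.
\end{corollary}

\begin{proof}
For nonempty open $U\subseteq\I$, let $N(U)=\{\alpha\in u\I:U\alpha\cap U\neq\varnothing\}$. This set is closed under inversion. It is also a $\tau$-neighborhood of $u$. To see this, suppose that $g_i\to u$ and $g_i\alpha_i\to u$ with $\alpha_i\in u\I$, and choose $f\in G(M)$ with $fu\in U$. Both $fg_iu$ and $(fg_iu)\alpha_i$ converge to $fu$ in $\I$, so eventually $\alpha_i\in N(U)$. Thus $u$ is not in the $\tau$-closure of $u\I\setminus N(U)$.

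Let $h\in u\I\setminus\{u\}$. As above, take a nonempty open $D\subseteq\I$ with $D\cap Dh=\varnothing$. Take $V,W$ from Lemma \ref{product} for $D$, and take $U$ from Lemma \ref{uniform} for $V$. We claim that $N(U)$ and $hN(W)$ are disjoint. Since left multiplications are $\tau$-homeomorphisms, this gives the result.

If they meet, then $h=\alpha\beta$ with $\alpha\in N(U)$ and $\beta\in N(W)$. Choose $x,y$ with $x,x\alpha\in U$ and $y,y\beta\in W$. Let $\gamma=uy\in u\I$, so that $\gamma^{-1}y=u$, and choose $f\in G(M)$ with $fU\gamma^{-1}\subseteq V$. Then
\[
fx=(fx\gamma^{-1})y\qquad\text{and}\qquad fxh=(fx\alpha\gamma^{-1})(y\beta)
\]
both lie in $VW\subseteq D$, contradicting $D\cap Dh=\varnothing$.
\end{proof}

\end{document}
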